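\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{\bf{Remark}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Om}{\Omega}
\newcommand{\cO}{\overline{\Omega}}
\newcommand{\bO}{\partial\Omega}
\newcommand{\Li}{L^{\infty}}
\newcommand{\al}{\alpha}
\newcommand{\gam}{\gamma}
\newcommand{\del}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\kap}{\kappa}
\newcommand{\lam}{\lambda}
\newcommand{\sig}{\sigma}
\newcommand{\pl}{\partial}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\title[Large-time behavior for Neumann type problems]
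{Large-time behavior for Neumann type problems\\
for degenerate viscous Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The nonlinear adjoint method was used by Cagnetti, Gomes, Mitake and Tran,
and then by Mitake and Tran for obstacle problems, to study the large-time
behavior of degenerate viscous Hamilton--Jacobi equations on the torus.
We develop the method for bounded domains with Neumann type boundary
conditions. For strictly convex Hamiltonians of power growth, we prove
convergence in every smooth bounded domain and for every convex, Lipschitz,
oblique boundary condition. The diffusion may degenerate arbitrarily, both
inside the domain and on its boundary.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Main Result}

This paper concerns the behavior, as $t\to\infty$, of solutions of degenerate
viscous Hamilton--Jacobi equations under a Neumann type boundary condition:
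\begin{equation}\notag
{\rm(C)}\qquad
\begin{cases}
u_t-\tr\big(A(x)D^2u\big)+H(x,Du)=0 & \text{ in }\Om\times(0,\infty),\\
B(x,Du)=0 & \text{ on }\bO\times(0,\infty),\\
u(x,0)=u_0(x) & \text{ on }\cO.
\end{cases}
\end{equation}
The set $\Om\subset\R^n$ is bounded, open and connected, with $C^\infty$
boundary and outer unit normal $\nu$. It need not be convex. The initial
datum $u_0$ is continuous. Our standing hypotheses on the Hamiltonian $H$,
the diffusion matrix $A$ and the boundary function $B$ are the following,
with some constants $C>0$ and $m>1$.
\begin{itemize}
\item[(H1)] $H$ is locally Lipschitz on $\cO\times\R^n$, and $H(x,\cdot)$ is
strictly convex for each $x\in\cO$.
\item[(H2)] $H\ge C^{-1}|p|^m-C$, and $|D_xH|+(1+|p|)|D_pH|\le C(1+|p|^m)$ a.e.
\item[(H3)] $A=\sig\sig^T$ for a Lipschitz map $\sig:\cO\to\R^{n\times l}$.
\item[(H4)] $B(x,\cdot)$ is convex, and for $x,y\in\bO$, $p,q\in\R^n$, $s\ge0$,
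\begin{gather*}
|B(x,p)-B(y,q)|\le C|p-q|+C(1+|p|)|x-y|,\\
B(x,p+s\nu(x))-B(x,p)\ge C^{-1}s.
\end{gather*}
\end{itemize}
Nothing is assumed on the rank of $A$, or on the behavior of $A\nu$ along
$\bO$. By a solution we mean a continuous viscosity solution, with the
boundary condition in the viscosity sense of \cite[Section 7]{CIL}.
\smallskip

Problem (C) is the dynamic programming equation for the control of a
diffusion reflected at $\bO$. Hypothesis (H4) covers the Neumann and oblique
conditions $\gam(x)\cdot Du=g(x)$, the capillarity condition
$\nu\cdot Du+\beta(x)\sqrt{1+|Du|^2}=0$ with $0\le\beta<1$, and the condition
$\sup_a\{\gam_a(x)\cdot Du-g_a(x)\}=0$, which appears when the direction of
reflection is controlled too. The viscosity theory of such problems is due to
Ishii \cite{I91} and Barles \cite{B93,B99}.
\smallskip

We ask whether $u+ct$ converges for a suitable constant $c$. On the torus,
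this question was answered for first order equations in \cite{NR,F,BS,DS},
and for uniformly parabolic ones in \cite{BS2}. The results for Neumann type
problems fall into the same two groups. For $A\equiv0$, convergence was proved
by Ishii \cite{I11} and Barles and Mitake \cite{BM} under linear oblique
conditions, and by Barles, Ishii and Mitake \cite{BIM} under nonlinear ones.
For uniformly parabolic equations, see Da Lio \cite{DL}, and also
\cite{BeD,BD}. The proofs in the first group use the first order structure of
the equation, and those in the second need the strong maximum principle or
parabolic smoothing. Castorina, Cesaroni and Rossi \cite{CCR} allow
degeneracy on $\bO$, in a setting where the diffusion never reaches the
boundary and no boundary condition is imposed.

For equations lying between the two groups, Cagnetti, Gomes, Mitake and Tran
\cite{CGMT} found an approach on the torus based on the nonlinear adjoint
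method of Evans \cite{Ev}. Mitake and Tran \cite{MT} extended it to obstacle
problems; see \cite{LMT} for an exposition, and \cite{LN} for a different
approach. The idea is that the energy $u_t+c$ is conserved when it is
integrated against the solution of the adjoint of the linearized equation.
Its value at a large time is therefore a long time average. This average is
then estimated by comparing $u$ with a stationary solution only on the support
of the adjoint solution.

To our knowledge, the corresponding convergence problem for (C) has remained
open, even for the condition $\nu\cdot Du=0$ in a ball. (The vanishing
discount problem for degenerate equations with a Neumann condition was solved
in \cite{IMT}.) The boundary cannot be treated as a negligible set here. For
instance, take the unit disc with $\sig(x)=x^\perp$, $H=|p|^2-x\cdot p$ and
$B=\nu\cdot p$. Constants are solutions, and the associated optimal process,
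started away from the origin, reaches the circle and then diffuses along it
forever. In such a case the whole long time average is carried by $\bO$.
\smallskip

The candidates for the limit are the solutions of the \textit{ergodic problem}
\begin{equation}\notag
{\rm(E)}\qquad
\begin{cases}
-\tr\big(A(x)D^2v\big)+H(x,Dv)=c & \text{ in }\Om,\\
B(x,Dv)=0 & \text{ on }\bO.
\end{cases}
\end{equation}

\begin{prop}\label{prop:wp}
Assume {\rm(H1)--(H4)}.\\
{\rm(i)} For each $u_0\in C(\cO)$, problem {\rm(C)} has exactly one solution.
For any two solutions $u,\tilde u$, the quantity
$\|(u-\tilde u)(\cdot,t)\|_{\Li(\Om)}$ is nonincreasing in $t$.\\
{\rm(ii)} There is exactly one $c\in\R$ for which {\rm(E)} has a solution.
\end{prop}

As in the first order case, two solutions of (E) need not differ by a
constant. Our main result says that the evolution nevertheless selects one.

\begin{thm}[Main Theorem]\label{thm:main}
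Assume {\rm(H1)--(H4)}. Let $u$ solve {\rm(C)}, and let $c$ be the constant
of Proposition {\rm\ref{prop:wp}}.\\
{\rm(i)} As $t\to\infty$, $u(\cdot,t)+ct$ converges uniformly on $\cO$ to a
solution of {\rm(E)}.\\
{\rm(ii)} If $u_0$ is Lipschitz, then $u$ is Lipschitz on
$\cO\times[2,\infty)$ and $\|u_t+c\|_{\Li(\Om\times(T,\infty))}\to0$ as
$T\to\infty$. If moreover $H$ is uniformly convex in $p$ on bounded subsets of
$\cO\times\R^n$, in the sense that $D^2_{pp}H$ has a positive lower bound on
each of them, then
\[
\|u_t+c\|_{\Li(\Om\times(T,\infty))}\le CT^{-1/12}\quad\text{for all }T\ge2.
\]
\end{thm}

We do not claim that the exponent $1/12$ is optimal. When $A\equiv0$, the
results of \cite{I11,BM,BIM} need less regularity of $\Om$ and $H$ than we do.
Neither the strict convexity of $H$ nor the convexity of $B$ can be dropped;
see Remark \ref{rem:ex}.

The proof has the plan of \cite{CGMT,MT}: we regularize, rescale time, and
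combine the conservation of energy with estimates on the support of the
adjoint solution. That solution is now a pair of measures, one on $\cO$ and
one on $\bO$. The second plays the role which the derivative of the penalty
term has in \cite{MT}.

Two difficulties have to be overcome. First, in \cite{CGMT,MT} the diffusion
term is estimated by differentiating the difference of the evolution and
ergodic equations. This brings in the full Hessian of the ergodic solution,
for which we have no bound. We avoid differentiating the ergodic equation, and
evaluate its solution at an optimally displaced point instead. Second, only
displacements tangent to $\bO$ are compatible with the boundary condition, so
this argument misses the normal part of the diffusion near $\bO$. We show that
this part is small in a boundary layer when it is measured by the adjoint
solution, even if the layer carries all the mass. We then absorb it by a
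doubling of variables at a much finer scale than that of the displacement.
These steps are Lemmas \ref{lem:key1} and \ref{lem:key2}.

Several tools are borrowed. Test functions like that of Lemma \ref{lem:test}
go back to \cite{I91,B93,B99}, and we build ours from Lieberman's regularized
distance \cite{Li1}. Pairs of interior and boundary measures are obtained by
duality in \cite{IMT}. Small changes of the speed of time are the basis of the
first order proofs in \cite{DS,I11}. Coupling such a change with a
displacement variable is in the spirit of Krylov's quasiderivatives \cite{K}.

\medskip
Section 2 contains the auxiliary functions, the gradient bounds and the proof
of Proposition \ref{prop:wp}. In Section 3 we set up the adjoint problem,
deduce Theorem \ref{thm:main} from a stability result, and then prove the key
estimates behind it.

\section{Preliminaries}

For a matrix, $|\cdot|$ is the Frobenius norm. The columns of $\sig$ are
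denoted by $\sig_j$, so that $\tr(AX)=\sum_jX\sig_j\cdot\sig_j$. We write
$\pl_a$ for the derivative in $x$ along a fixed vector $a$, and $O(s)$ for a
quantity bounded in norm by $Cs$.

\subsection{Normalization and Approximation}\label{ss:norm}
Fix $d\in C^\infty(\R^n)$ with bounded derivatives such that $d>0$ in $\Om$,
$|Dd|\le1$, and $d$ is the signed distance to $\bO$ near $\bO$. Set
\[
\nu:=-Dd,\qquad P:=I-\nu\otimes\nu,\qquad
\Gamma:=\{x\in\cO: d(x)<d_0\},
\]
where $d_0>0$ is so small that $|\nu|=1$ on $\Gamma$.

For $x\in\bO$ and $p\in\R^n$, let $\hat B(x,p)$ be the unique $s\in\R$ with
$B(x,p-s\nu)=0$. Then $\hat B$ has the same sign as $B$, so it defines the
same solutions. It is convex in $p$, since its epigraph is
$\{(p,s):B(x,p-s\nu)\le0\}$. By (H4) it obeys the same Lipschitz bound as $B$,
with a larger constant, and $\hat B(x,p)=\nu\cdot p+\hat B(x,Pp)$. We extend
$\hat B$ in $x$ by the nearest point projection onto $\bO$ and a nonnegative
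cutoff. Thus we may assume from now on that
\begin{equation}\label{normal}
B(x,p)=\nu(x)\cdot p+h(x,P(x)p),
\end{equation}
where $h:\R^n\times\R^n\to\R$ is convex in its second variable $q$, and
\begin{equation}\label{h}
|h(x,0)|+|D_qh(x,q)|\le C,\qquad |D_xh(x,q)|\le C(1+|q|).
\end{equation}

Extend $\sig$ and $H$ to a neighborhood of $\cO$ by the nearest point
projection onto $\cO$. For small $\eta>0$, let $H^\eta$ and $h^\eta$ be
mollifications of $H$ and $h$ in all variables at scale $\eta$, and define
$B^\eta$ from $h^\eta$ by \eqref{normal}. Let $\sig^\eta$ be the mollification
of $\sig$ with the columns of $\eta I$ appended, so that
$A^\eta:=\sig^\eta(\sig^\eta)^T\ge\eta^2I$. We call
$(\sig^\eta,H^\eta,B^\eta)$ the \textit{smooth data}. They satisfy (H2), (H3)
and \eqref{h} uniformly in $\eta$, the functions $H^\eta,B^\eta$ are convex in
$p$, and $(A^\eta,H^\eta,B^\eta)\to(A,H,B)$ locally uniformly.

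When we work with smooth data we omit the superscript. \textit{No constant $C$
below depends on $\eta$.} Note that
\begin{equation}\label{slope}
B(x,p+s\nu(x))=B(x,p)+s,\qquad D_pB(x,p)\cdot\nu(x)=1
\qquad\text{for }x\in\Gamma.
\end{equation}

\subsection{Two Auxiliary Functions}
The first function replaces $|p|^2$ in the Bernstein method.

\begin{lem}\label{lem:psi}
For smooth data and $R\ge1$, there is a smooth function $\psi(x,p)\ge0$ with
the following properties for $x\in\cO$, where $C$ is independent of $R$.
\begin{itemize}
\item[(i)] $C^{-1}I\le D^2_{pp}\psi\le CI$ and
$\psi(x,0)+|D_p\psi(x,0)|\le C$. In particular,
$C^{-1}|p|^2-C\le\psi\le C(1+|p|^2)$.
\item[(ii)] If $|p|\le R$, then $|D_x\psi|+|D^2_{xx}\psi|\le CR^2$ and
$|D^2_{xp}\psi|\le CR$.
\item[(iii)] If $|p|\le R$ and $x\in\Gamma$, then $\nu(x)\cdot D_p\psi(x,p)$
lies between $C^{-1}B(x,p)$ and $CB(x,p)$.
\end{itemize}
\end{lem}

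\begin{proof}
Take $\chi\in C_c^\infty(\R^n)$ equal to $1$ on the closed unit ball. For
$Y=(x,q)$, put $\tilde h(Y):=\chi(q)h(x,Rq)/R$. By \eqref{h}, $\tilde h$ has a
Lipschitz constant $L$ independent of $R$. With a standard mollifier $\phi$
supported in the unit ball of $\R^{2n}$, set
\[
g(Y,\tau):=\int\tilde h(Y+\tau e)\phi(e)\,de\qquad(\tau\in\R).
\]
This function is smooth, and $|D_Yg|,|g_\tau|\le L$. Putting the second
derivative on the kernel gives $|\tau||D^2g|\le C$. For
$0<\tau_0\le1/(2L)$, the equation
\[
r=s+g(Y,\tau_0r)
\]
defines a smooth function $r(Y,s)$. We have $|r-(s+\tilde h(Y))|\le|r|/2$,
$|Dr|\le C$, and
\[
r_s=(1-\tau_0g_\tau)^{-1}\in[2/3,2],\qquad
|r\,r_{ss}|=\tau_0^2|r\,g_{\tau\tau}|r_s^3\le C\tau_0.
\]
Fix $\tau_0$ so small that $F:=r^2$ satisfies $F_{ss}\ge1/2$. Differentiating
the equation for $r$ twice gives $|r||D^2r|\le C$, and hence $|D^2F|\le C$.
Therefore $K|q|^2+F$ is uniformly convex in $(q,s)$ for a large constant $K$.
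Define
\[
\psi(x,p):=K|Pp|^2+R^2F\Big(x,\frac{Pp}{R},\frac{\nu\cdot p}{R}\Big).
\]
Since $|p|\le|Pp|+|\nu\cdot p|$ and $|r(x,0,0)|\le C/R$, we get (i). The
function $R^{-2}\psi(x,Rp)$ is bounded in $C^2$ on $\{|p|\le1\}$, which gives
(ii). For $x\in\Gamma$ we have $P\nu=0$, so $\nu\cdot D_p\psi=2r_sRr$. If also
$|p|\le R$, then $R(s+\tilde h(Y))=B(x,p)$ at the point where $F$ is
evaluated. This proves (iii).
\end{proof}

The Legendre transform of $\psi$ provides a test function for doubling the
variables.

\begin{lem}\label{lem:test}
Let $L>0$. There are $C,\kap_0>0$ such that, for smooth data and
$0<\kap\le\kap_0$, there is a smooth function $\Phi\ge-C\kap$ on
$\cO\times\cO$ with $\Phi(x,x)\le0$ and the following property. At every point
$(y,z)$ where
\begin{equation}\label{near}
\Phi(y,z)\le L|y-z|+\max\{\Phi(y,y),\Phi(z,z)\},
\end{equation}
we have
\begin{itemize}
\item[(i)] $|y-z|\le C\kap$, $|D_z\Phi|\le C$ and $|D_y\Phi+D_z\Phi|\le C\kap$;
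\item[(ii)] $D^2\Phi\,(a,b)\cdot(a,b)\le C\kap^{-1}|a-b|^2+C\kap(|a|^2+|b|^2)$
for all $a,b\in\R^n$;
\item[(iii)] $B(z,D_z\Phi)\ge\kap$ if $z\in\bO$, and
$B(y,-D_y\Phi)\le-\kap$ if $y\in\bO$.
\end{itemize}
\end{lem}

\begin{proof}
Let $\psi^*(x,\xi):=\max_p\{p\cdot\xi-\psi(x,p)\}$, with $R$ chosen below. By
Lemma \ref{lem:psi} (i), $\psi^*$ is smooth, $\psi^*(x,0)\le0$ and
$\psi^*\ge C^{-1}|\xi|^2-C$. Set
\[
\Phi(y,z):=\kap\,\psi^*(y,\xi)-K\kap\big(d(y)+d(z)\big),
\qquad \xi:=\frac{z-y}{\kap},
\]
where $K\ge1$ will be large and $K\kap_0\le1$. Then \eqref{near} implies
$\psi^*(y,\xi)\le(L+1)|\xi|$. So $\xi$ and $p:=D_\xi\psi^*(y,\xi)$ are bounded
independently of $R$ and $K$, and we fix $R$ so that $|p|\le R$. At $(y,\xi)$
we have
\[
\psi^*_x=-\psi_x,\quad \psi^*_{\xi\xi}=\psi_{pp}^{-1},\quad
\psi^*_{\xi x}=-\psi_{pp}^{-1}\psi_{px},\quad
\psi^*_{xx}=-\psi_{xx}+\psi_{xp}\psi_{pp}^{-1}\psi_{px},
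\]
with the right sides evaluated at $(y,p)$. All of these are bounded. Also
\[
D_z\Phi=p+K\kap\nu(z),\qquad -D_y\Phi=p-\kap\psi^*_x-K\kap\nu(y).
\]
This gives (i) and (ii) once $K$ is fixed.

Taylor's formula yields $d(y)-d(z)=\kap\,\nu(y)\cdot\xi+O(\kap^2)$, and
$\xi=D_p\psi(y,p)$. If $z\in\bO$ and $\kap_0$ is small, then $y\in\Gamma$ and
$\nu(y)\cdot\xi\ge-C\kap$. Hence $B(y,p)\ge-C\kap$ by Lemma \ref{lem:psi}
(iii), and $B(z,D_z\Phi)\ge(K-C)\kap$ by \eqref{slope}. If $y\in\bO$, we find
in the same way $B(y,p)\le C\kap$ and $B(y,-D_y\Phi)\le(C-K)\kap$. These
constants $C$ do not depend on $K$, so (iii) holds for large $K$.
\end{proof}

\subsection{Gradient Bounds}
We continue with smooth data. Given a function $w$, put
\[
\cL_w[f]:=-\tr(AD^2f)+D_pH(x,Dw)\cdot Df,\qquad
\cB_w[f]:=D_pB(x,Dw)\cdot Df.
\]
We measure the convexity of $H$ by
\[
\cD(x,p,p'):=H(x,p')-H(x,p)-D_pH(x,p)\cdot(p'-p)\ge0.
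\]
If $B(x,Dw)=0$ on $\bO$, then differentiation along the boundary gives
\begin{equation}\label{tang}
D_pB(x,Dw)\cdot D^2w\,\xi=-D_xB(x,Dw)\cdot\xi
\qquad\text{for }x\in\bO,\ \xi\perp\nu(x).
\end{equation}

\begin{lem}\label{lem:bern}
Let $\ep\ge0$, $\al\in[0,1]$ and $R\ge1$. Suppose that $w$ is smooth up to
$\bO$, that $\ep w_t+\al w-\tr(AD^2w)+H(x,Dw)$ is constant, that $B(x,Dw)=0$
on $\bO$, and that $|Dw|\le R$. Then $\varphi:=\psi(x,Dw)$ satisfies
\[
\ep\varphi_t+\cL_w[\varphi]+C^{-1}|D^2w\,\sig|^2\le CR^{m+1}
\ \text{ on }\cO,\qquad
\cB_w[\varphi]\le CR^2\ \text{ on }\bO.
\]
\end{lem}

\begin{proof}
For a fixed vector $\xi$, differentiating the equation yields
\begin{equation}\label{diff}
(\ep\pl_t+\cL_w)[\pl_\xi w]
=2\sum_j\pl_\xi\sig_j\cdot D^2w\,\sig_j-D_xH\cdot\xi-\al\,\pl_\xi w.
\end{equation}
By the chain rule, with $X_j:=D^2w\,\sig_j$,
\begin{align*}
(\ep\pl_t+\cL_w)[\varphi]
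={}&\sum_i\psi_{p_i}(\ep\pl_t+\cL_w)[w_{x_i}]+D_pH\cdot\psi_x\\
&-\sum_j\big(\psi_{pp}X_j\cdot X_j+2\psi_{px}\sig_j\cdot X_j
+\psi_{xx}\sig_j\cdot\sig_j\big).
\end{align*}
By Lemma \ref{lem:psi} and (H2), the right side is at most
$-C^{-1}|D^2w\,\sig|^2+CR|D^2w\,\sig|+CR^{m+1}$. This gives the first
inequality. On $\bO$ the vector $\psi_p(x,Dw)$ is tangent, by Lemma
\ref{lem:psi} (iii). So \eqref{tang} gives
$\cB_w[\varphi]=D_pB\cdot\psi_x-D_xB\cdot\psi_p\le CR^2$.
\end{proof}

We use two classical facts about uniformly elliptic and parabolic equations
with smooth nonlinear oblique conditions. In the elliptic case, a $C^1$ bound
on a solution implies bounds in every $C^k(\cO)$ \cite{LT}. In the parabolic
case, a smooth initial datum satisfying the boundary condition generates a
local solution which is $C^{2,1}$ up to $t=0$ and smooth for $t>0$. This
solution continues as long as it stays bounded in $C^1(\cO)$; see
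\cite[Section 8.5]{Lu} and \cite[Chapter XIII]{Li2}. The higher order bounds
depend on $\eta$, and we use them only for existence.

\begin{prop}\label{prop:approx}
Consider smooth data.\\
{\rm(i)} Problem {\rm(E)} has a solution $(v,c)\in C^\infty(\cO)\times\R$ with
$|c|+|v|+|Dv|\le C$.\\
{\rm(ii)} If $w_0\in C^\infty(\cO)$ and $B(x,Dw_0)=0$ on $\bO$, then {\rm(C)}
has a classical solution $w$ with initial datum $w_0$. It is smooth on
$\cO\times(0,\infty)$, and
\[
|w+ct|+|Dw|\le C,\qquad
|w(x,t)-w(x,s)|\le C|t-s|^{1/2}\ \text{ for }|t-s|\le1.
\]
Here $C$ depends on $w_0$ only through $\|w_0\|_{W^{1,\infty}(\Om)}$.
\end{prop}

\begin{proof}
Choose $C_0$ such that $C_0^{-1}|p|^2-C_0\le\psi\le C_0(1+|p|^2)$, and such
that $\cB_w[\varphi]<C_0R^2$ in Lemma \ref{lem:bern}. Fix a smooth function
$\tilde d$ with $0\le\tilde d\le1/(2C_0)$ on $\cO$ and $D\tilde d=-C_0\nu$ on
$\bO$. Then $\tilde\varphi:=\varphi+R^2\tilde d$ satisfies
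\begin{equation}\label{bern2}
\ep\tilde\varphi_t+\cL_w[\tilde\varphi]+C^{-1}|D^2w\,\sig|^2\le CR^{m+1},
\qquad \cB_w[\tilde\varphi]<0.
\end{equation}
If $R=\max|Dw|$ and $R$ is large, the bounds on $\psi$ also show that
\begin{equation}\label{large}
|Dw|\ge\frac{R}{4C_0}\quad\text{wherever}\quad
\tilde\varphi\ge\max\tilde\varphi-\frac{R^2}{4C_0}.
\end{equation}

(i) For $\al\in(0,1]$, let $w$ be a smooth solution of
\[
\al w-\tr(AD^2w)+H(x,Dw)=0\ \text{ in }\Om,\qquad B(x,Dw)=0\ \text{ on }\bO.
\]
Comparison with $\pm(C'/\al-Cd)$, for suitable $C$ and $C'$, gives
$|\al w|\le C$. Let $R=\max|Dw|$ be large. By \eqref{bern2}, $\tilde\varphi$
attains its maximum in $\Om$, at a point where
$|D^2w\,\sig|\le CR^{(m+1)/2}$. There, by \eqref{large} and (H2),
\[
C^{-1}R^m-C\le H(x,Dw)=\tr(AD^2w)-\al w\le CR^{(m+1)/2}.
\]
As $m>1$, we obtain $R\le C$. The same bounds hold for the data
$sH+(1-s)(1+|p|^2)^{m/2}$ and $sh$, $0\le s\le1$, and for $s=0$ there is a
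constant solution. So $w$ exists by the method of continuity. Along a sequence
$\al\to0$, the pair $(w-\min w,-\al w)$ converges to the required $(v,c)$.

(ii) We work on $\cO\times[0,T]$, with $T$ smaller than the existence time.
By the maximum principle, $W:=v-ct-w$ satisfies $|W|\le C$. The two equations
and the convexity of $B$ give
\[
W_t+\cL_w[W]=-\cD(x,Dw,Dv),\qquad \cB_w[W]\le0.
\]
For $s\in(0,1)$, the inequality $\cD(x,p,Dv+sp)\ge0$ and (H2) imply
\[
\cD(x,p,Dv)\ge H(x,Dv)-H(x,Dv+sp)+sD_pH(x,p)\cdot p
\ge(C^{-1}s-Cs^m)|p|^m-C.
\]
Here we used $D_pH\cdot p\ge H(x,p)-H(x,0)$. Taking $s$ small, we get
$\cD(x,p,Dv)\ge C^{-1}|p|^m-C$.

Let $R=\max|Dw|$, and consider a maximum point of $\tilde\varphi+KRW$, where
$K>0$. If $R\ge C(1+K)$, then \eqref{large} applies at this point. If the
point has $t=0$, then $R\le4C_0\max|Dw_0|$. Otherwise it does not lie on
$\bO$, by \eqref{bern2}, and so
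\[
0\le CR^{m+1}-KR\,(C^{-1}R^m-C).
\]
For a large fixed $K$ this bounds $R$. Hence $w$ is global and $|Dw|\le C$.

Finally, given $s\ge0$ and $a\in(0,1]$, take a smooth $f$ with
$|f-w(\cdot,s)|\le Ca$, $|Df|\le C$ and $|D^2f|\le C/a$. For suitable $C$ and
$C'$, the functions
\[
f\pm\big(Ca(1+e^{-d/a})+C'(t-s)/a\big)
\]
are upper and lower barriers for $w$ on $t\ge s$. The choice $a=(t-s)^{1/2}$
gives the last estimate.
\end{proof}

We now return to the original data.

\begin{proof}[Proof of Proposition {\rm\ref{prop:wp}}]
We first claim that, if $u_1,u_2$ are solutions and one of them is
$L$-Lipschitz in $x$ for all $t$, then $u_1-u_2\le\max(u_1-u_2)(\cdot,0)$.
Take $\Phi$ from Lemma \ref{lem:test}, with $\eta=\eta(\kap)$ so small that
part (iii) holds for the original $B$, with $\kap/2$ in place of $\kap$.
Suppose the claim fails. Then for some $T,\al>0$ and all small $\kap$, the
function
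\[
u_1(z,t)-u_2(y,s)-\Phi(y,z)-\frac{(t-s)^2}{\kap}-\frac{\al}{T-t}
\]
has a maximum over $y,z\in\cO$, $t\in[0,T)$, $s\in[0,T+1]$ at which $t>0$ and
$0<s<T+1$. At any maximum point \eqref{near} holds, as one sees by moving the
space variable of the Lipschitz function onto the other one. By part (iii),
the boundary alternative in the definition of solution is excluded for both
$u_1$ and $u_2$. The theorem on sums \cite[Theorem 3.2]{CIL} and parts (i),
(ii) then give
\[
\frac{\al}{T^2}\le\frac{C}{\kap}|\sig(y)-\sig(z)|^2+C\kap
+H(y,-D_y\Phi)-H(z,D_z\Phi)\le C\kap.
\]
This is false for small $\kap$, and the claim is proved.

Let $u_0$ be Lipschitz, and take smooth $f^\eta\to u_0$ uniformly with
$|Df^\eta|\le C$. Put
\[
w_0^\eta:=f^\eta+a(1-e^{-d/a})B^\eta(x,Df^\eta).
\]
By \eqref{slope}, $B^\eta(x,Dw_0^\eta)=0$ on $\bO$. If $a=a(\eta)>0$ is small
enough, then $|Dw^\eta_0|\le C$ and $w_0^\eta\to u_0$ uniformly. Let $w^\eta$
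and $(v^\eta,c^\eta)$ be given by Proposition \ref{prop:approx}. By compactness
and stability, they converge along a subsequence to a solution $u$ of (C),
Lipschitz in $x$ uniformly in $t$, and to a solution $(v,c)$ of (E).

For continuous $u_0$, take Lipschitz data $u_0^j\to u_0$. By the claim, the
corresponding solutions $u^j$ converge uniformly to a solution, and every
solution with datum $u_0$ equals this limit. The contraction property passes
to the limit, which proves (i). Applying it to solutions of the form $v-ct$
shows that $c$ is unique.
\end{proof}

By uniqueness, for Lipschitz $u_0$ the whole family converges:
\begin{equation}\label{conv}
c^\eta\to c,\qquad w^\eta\to u\ \text{ locally uniformly on }
\cO\times[0,\infty)\qquad\text{as }\eta\to0.
\end{equation}

\begin{rem}\label{rem:ex}
Rotating waves show that both convexity assumptions matter, already for
$A\equiv0$. In the unit disc, let $H=x^\perp\cdot p+(|p|-1)_+^2$ and
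$B=\nu\cdot p$. Any $u_0\in C_c^\infty(\Om)$ with $|Du_0|\le1$ is simply
rotated by (C), so mere convexity of $H$ is not enough.

Next, in the annulus $1<r<2$ with polar coordinates $(r,\vartheta)$, let
$H(x,Du)=u_r+u_r^2+u_\vartheta^2$. Choose $g\in C_c^\infty(\R)$ with $g(0)=0$
and $g(s)+g(s)^2+s^2=s$ near $s=0$. For small $a>0$, the method of
characteristics gives a smooth solution of $U_r=g(U_\vartheta)$ on
$1\le r\le2$ with $U(1,\vartheta)=a\sin\vartheta$. Then $U(r,\vartheta-t)$ is
a time periodic solution of (C), with $B=\pm(u_r-g(u_\vartheta))$ on the outer
and inner circles. All our hypotheses hold except the convexity of $B$.
\end{rem}

\section{Large-Time Behavior}

In this section $u_0$ is Lipschitz, unless we say otherwise. Constants $C$ may
depend on $\|u_0\|_{W^{1,\infty}(\Om)}$. They do not depend on $\eta$, or on
the parameters $\ep,\del,x_0$ introduced below.

\subsection{Rescaling and the Adjoint Problem}
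Let $w^\eta$ and $(v^\eta,c^\eta)$ be as in \eqref{conv}. For $\ep\in(0,1]$ set
\[
w^\ep(x,t):=w^\eta(x,1+t/\ep)+c^\eta\,(1+t/\ep).
\]
This function is smooth on $\cO\times[0,1]$. We write $\sig,A,B,v$ for
$\sig^\eta,A^\eta,B^\eta,v^\eta$, and $H$ for $H^\eta-c^\eta$. Then
\begin{align*}
{\rm(C)}_\ep\qquad&\ep w^\ep_t-\tr(AD^2w^\ep)+H(x,Dw^\ep)=0\ \text{ on }\cO,
&&B(x,Dw^\ep)=0\ \text{ on }\bO,\\
{\rm(E)}_0\qquad&-\tr(AD^2v)+H(x,Dv)=0\ \text{ on }\cO,
&&B(x,Dv)=0\ \text{ on }\bO.
\end{align*}
By Proposition \ref{prop:approx}, there is a constant $R_*\ge1$, independent
of $\eta$ and $\ep$, which bounds $|w^\ep|$, $|Dw^\ep|$, $|v|$ and $|Dv|+1$.

For $r\in(0,1]$, let $\theta(r)$ be the largest number in $[0,1]$ such that
the \textit{original} Hamiltonian satisfies
\[
H(x,p)+H(x,p')-2H\Big(x,\frac{p+p'}{2}\Big)\ge\theta(r)|p-p'|^2
\]
whenever $x\in\cO$, $|p|,|p'|\le R_*+1$ and $|p-p'|\ge r$. By (H1) and
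compactness, $\theta(r)>0$. For $|p|,|p'|\le R_*$ the inequality survives
mollification, and by convexity its left side is at most $\cD(x,p,p')$. Hence
the smooth data satisfy
\begin{equation}\label{strict}
\cD(x,p,p')\ge\theta(r)|p-p'|^2
\qquad\text{if }|p|,|p'|\le R_*\text{ and }|p-p'|\ge r.
\end{equation}

The linearization of (C)$_\ep$ is given by
\[
\cL^\ep[f]:=\ep f_t+\cL_{w^\ep}[f],\qquad \cB^\ep[f]:=\cB_{w^\ep}[f].
\]
By \eqref{slope}, $\cB^\ep[d]=-1$. We use the adjoint problem in its weak form.

\begin{prop}[Elementary Properties of the Adjoint Solution]\label{prop:adj}
Fix $x_0\in\cO$. There are nonnegative finite Borel measures $\mu_0$ on $\cO$,
$\mu$ on $\cO\times[0,1]$ and $\lam$ on $\bO\times[0,1]$ such that
\[
{\rm(AJ)}_\ep\qquad
\ep f(x_0,1)=\ep\int f(\cdot,0)\,d\mu_0+\int\cL^\ep[f]\,d\mu
+\int\cB^\ep[f]\,d\lam
\]
for all $f\in C^{2,1}(\cO\times[0,1])$. The measures $\mu_0$ and $\mu$ have
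mass one, and $\lam$ has mass at most $C$.
\end{prop}

\begin{proof}
The triples $(\ep f(\cdot,0),\cL^\ep[f],\cB^\ep[f])$ form a linear subspace of
\[
C(\cO)\times C(\cO\times[0,1])\times C(\bO\times[0,1]).
\]
It contains a strictly positive element, given by $f=C(1+t/\ep)-d$. By the
maximum principle, $\ep f(x_0,1)$ is a well defined positive linear functional
of the triple. The M.~Riesz extension theorem extends it to a positive
functional on the whole space, which is represented by three measures. The
statements on the masses follow by taking $f=1$, $f=t$ and $f=d$.
\end{proof}

Thus $\mu$ solves
$-\ep\mu_t-(a^{ij}\mu)_{x_ix_j}-{\rm div}(D_pH(x,Dw^\ep)\mu)=0$ in
$\Om\times(0,1)$, with terminal value the Dirac mass at $x_0$. The measure
$\lam$ records the reflection at the boundary.

\subsection{Stability Result and Proof of Main Theorem}
The main theorem rests on the following estimate, which is uniform in $\eta$.

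\begin{thm}\label{thm:key}
For all $\ep,\del\in(0,1]$,
\[
\ep\|w^\ep_t(\cdot,1)\|_{\Li(\Om)}
\le C\del^{1/2}\Big(1+\frac{\ep}{\del^6\,\theta(\del^3)}\Big).
\]
\end{thm}

We prove it in the next subsection, and first draw the consequence.

\begin{proof}[Proof of Theorem {\rm\ref{thm:main}}]
Let $u_0$ be Lipschitz. For $T\ge2$, Theorem \ref{thm:key} with $\ep=1/(T-1)$
gives
\[
|w^\eta_t(\cdot,T)+c^\eta|\le\varpi(T):=
C\inf_{0<\del\le1}\del^{1/2}\Big(1+\frac{1}{T\del^6\theta(\del^3)}\Big).
\]
The function $\varpi$ is nonincreasing and tends to $0$. We integrate in time
and use \eqref{conv}. For $U:=u+ct$ this yields
\begin{equation}\label{slow}
|U(x,t)-U(x,s)|\le\varpi(s)(t-s)\qquad\text{for }x\in\cO,\ t\ge s\ge2.
\end{equation}
In the uniformly convex case $\inf\theta>0$, and the choice $\del=T^{-1/6}$
gives $\varpi(T)\le CT^{-1/12}$. This proves (ii).

The functions $U(\cdot,t)$ are uniformly bounded and uniformly Lipschitz. So
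$U(\cdot,t_j)\to v_\infty$ uniformly along some sequence $t_j\to\infty$. By
\eqref{slow}, $U(x,t_j+t)\to v_\infty(x)$ locally uniformly in $(x,t)$. By
stability, $v_\infty$ solves (E). Proposition \ref{prop:wp} (i) shows that
$\|U(\cdot,t)-v_\infty\|_{\Li(\Om)}$ is nonincreasing, so it tends to $0$.

For continuous $u_0$, take Lipschitz data $u_0^j\to u_0$, with solutions $u^j$
and limits $v^j_\infty$. Since $|u-u^j|\le\|u_0-u_0^j\|_{\Li(\Om)}$ at all
times, the $v^j_\infty$ converge uniformly. Their limit solves (E) and is the
uniform limit of $u(\cdot,t)+ct$.
\end{proof}

\subsection{Key Estimates}
For $\del\in(0,1]$ we introduce
\begin{equation}\label{MN}
M:=P+d\,I,\qquad N:=(M+\del I)^{-1}\sig,\qquad
G:=1+|D^2w^\ep\sig|^2+\del|N|^2.
\end{equation}
The symmetric matrix $M(x)$ is positive definite in $\Om$, and on $\bO$ it is
the projection onto the tangent space. So the vector fields $M\zeta$,
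$\zeta\in\R^n$, are tangent to $\bO$. The identity
\begin{equation}\label{split}
\sig=MN+\del N
\end{equation}
splits $\sig$ into a combination of these fields and a remainder. Pointwise we
only know that $\del|N|\le C$, but the remainder turns out to be small in
$L^2(\mu)$.

Theorem \ref{thm:key} follows from three lemmas.

\begin{lem}[Conservation of Energy]\label{lem:energy}
For every $\chi\in C([0,1])$,
\[
\int\chi(t)\,\ep w^\ep_t\,d\mu=\ep w^\ep_t(x_0,1)\int_0^1\chi(t)\,dt.
\]
\end{lem}

\begin{proof}
Differentiating (C)$_\ep$ in $t$ gives $\cL^\ep[w^\ep_t]=0$ and
$\cB^\ep[w^\ep_t]=0$. Apply (AJ)$_\ep$ to $f=w^\ep_t\int_0^t\chi(s)\,ds$.
\end{proof}

\begin{lem}[Key Estimates 1]\label{lem:key1}
We have
\[
{\rm(i)}\ \int|D^2w^\ep\sig|^2\,d\mu\le C,\qquad
{\rm(ii)}\ \int\frac{\del\,|\sig^T\nu|^2}{(d+\del)^2}\,d\mu\le C,\qquad
{\rm(iii)}\ \int G\,d\mu\le C.
\]
\end{lem}

\begin{lem}[Key Estimates 2]\label{lem:key2}
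There are constants $c_0\in(0,1]$ and $C_*>0$, independent of $\eta,\ep,\del$,
with the following property. Let
\[
\kap:=c_0\,\del^6\,\theta(\del^3),\qquad \rho:=\pm\kap\,\del^{-1/2},
\]
with either sign. If $f\in C^{2,1}(\cO\times[0,1])$ satisfies
\begin{equation}\label{super}
\cL^\ep[f]\ge2\rho\,\ep w^\ep_t+C_*\kap\,G\ \text{ on }\cO\times[0,1],\qquad
\cB^\ep[f]\ge C_*\kap\ \text{ on }\bO\times[0,1],
\end{equation}
then $\min f(\cdot,1)\ge\min f(\cdot,0)-C_*$.
\end{lem}

Before proving the last two lemmas, we show how they are used.

\begin{proof}[Proof of Theorem {\rm\ref{thm:key}}]
Fix $x_0\in\cO$. Consider \eqref{super} with equalities, and with
$f(\cdot,0)=-C_*\kap d$. This is a linear uniformly parabolic oblique problem
with smooth coefficients, and the initial datum satisfies the boundary
condition. It therefore has a solution $f\in C^{2,1}(\cO\times[0,1])$; see
\cite[Chapter IV, Theorem 5.3]{LSU}. Lemma \ref{lem:key2} gives
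$f(x_0,1)\ge-C$. On the other hand, by (AJ)$_\ep$, Lemma \ref{lem:energy} and
Lemma \ref{lem:key1} (iii),
\begin{align*}
\ep f(x_0,1)
&\le2\rho\int\ep w^\ep_t\,d\mu
+C_*\kap\Big(\int G\,d\mu+\lam(\bO\times[0,1])\Big)\\
&\le2\rho\,\ep w^\ep_t(x_0,1)+C\kap.
\end{align*}
Using both signs of $\rho$, we conclude that
$\kap\del^{-1/2}\,\ep|w^\ep_t(x_0,1)|\le C(\kap+\ep)$.
\end{proof}

\begin{proof}[Proof of Lemma {\rm\ref{lem:key1}}]
Apply (AJ)$_\ep$ to the bounded function $\varphi=\psi(x,Dw^\ep)$, with
$R=R_*$. Lemma \ref{lem:bern} and the mass bounds of Proposition
\ref{prop:adj} give (i).

Next let $f:=\del\log(1+d/\del)$. Then $0\le f\le d$ and
\[
Df=-\frac{\del}{d+\del}\,\nu,\qquad
D^2f=\frac{\del}{d+\del}D^2d-\frac{\del}{(d+\del)^2}\,\nu\otimes\nu.
\]
Hence $\cL^\ep[f]\ge\del(d+\del)^{-2}|\sig^T\nu|^2-C$ and $\cB^\ep[f]=-1$. So
(AJ)$_\ep$ gives (ii).

On $\Gamma$, the matrix $M+\del I$ has the eigenvalue $d+\del$ in the
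direction $\nu$, and $1+d+\del$ on $\nu^\perp$. On $\cO\setminus\Gamma$ it is
at least $d_0I$. Therefore $|N|^2\le C+(d+\del)^{-2}|\sig^T\nu|^2$ on $\cO$,
and (iii) follows from (i) and (ii).
\end{proof}

\begin{proof}[Proof of Lemma {\rm\ref{lem:key2}}]
We write $w$ for $w^\ep$, and set
\[
k:=\frac{\del^2}{\kap},\qquad \omega(x):=1+e^{-d(x)/\del^2}.
\]
Then $k\ge1/c_0$, $\rho^2\le\kap\le c_0$ and $|\rho||N|\le C$. We shall require
$c_0$ to be small finitely many times. The constants $C$ in this proof depend
neither on $C_*$ nor, once it is small, on $c_0$.
\smallskip

\textit{Step 1. The auxiliary function.}
For $\zeta\in\R^n$, let $\Xi(\cdot,\zeta)$ be the time one map of the flow of
the vector field $x\mapsto M(x)\zeta$. This field is tangent to $\bO$, so
$\Xi(\cdot,\zeta)$ maps $\cO$ onto $\cO$ and $\bO$ onto $\bO$. The map $\Xi$ is
smooth, with $\Xi(x,0)=x$ and $D_\zeta\Xi(x,0)=M(x)$. Hence, for $|\zeta|\le1$
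and $|a|,|b|\le C$, we have $\Xi(x,\zeta)=x+O(|\zeta|)$ and
\begin{equation}\label{flow}
\begin{split}
\frac{d}{ds}\Big|_{s=0}\Xi(x+sa,\zeta+sb)&=a+M(x)b+O(|\zeta|),\\
\frac{d^2}{ds^2}\Big|_{s=0}\Xi(x+sa,\zeta+sb)
&=2(\pl_aM)(x)\,b+O(|\zeta|+|b|^2).
\end{split}
\end{equation}
Take $\Phi$ from Lemma \ref{lem:test}, where $L$ is a Lipschitz constant for
$v$ independent of $\eta$. For $x,z\in\cO$, $|\zeta|\le1$ and $t\in[0,1]$, put
\[
\Psi(x,\zeta,z,t):=v(z)-\Phi\big(\Xi(x,\zeta),z\big)-w(x,t)
-Dw(x,t)\cdot M(x)\zeta-\frac k2\,\omega(x)|\zeta|^2.
\]
Clearly
\begin{equation}\label{Psi}
\Psi(x,\zeta,z,t)\le C-\frac k2|\zeta|^2,\qquad \Psi(x,0,x,t)\ge-C.
\end{equation}
If $\Psi-f(x,t)$ attains its maximum at $t=0$, then \eqref{Psi} gives
$-C-f(x,1)\le C-\min f(\cdot,0)$ for every $x$, which is the conclusion. We
therefore suppose that the maximum is attained at a point $(x,\zeta,z,t)$ with
$t>0$, and show that this is impossible for large $C_*$. Set
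\[
y:=\Xi(x,\zeta),\qquad \xi:=M(x)\zeta,\qquad
\bar p:=-D_y\Phi(y,z),\qquad q:=\bar p-Dw(x,t).
\]

\textit{Step 2. The variables $z$ and $\zeta$.}
The point $z$ maximizes $v-\Phi(y,\cdot)$ on $\cO$, so \eqref{near} holds. If
$z\in\bO$, then $Dv(z)=D_z\Phi+s\nu(z)$ for some $s\ge0$. By \eqref{slope} and
Lemma \ref{lem:test} (iii) this gives $B(z,Dv(z))\ge\kap$, contrary to
(E)$_0$. Thus $z\in\Om$ and $Dv(z)=D_z\Phi$. By Lemma \ref{lem:test} (i),
\begin{equation}\label{close}
|\bar p-Dv(z)|\le C\kap,\qquad |z-x|\le C(\kap+|\zeta|).
\end{equation}
In particular $|\bar p|\le R_*$ for small $c_0$.

By \eqref{Psi} we have $k|\zeta|^2\le C$, so $|\zeta|<1$ for small $c_0$. The
condition $D_\zeta\Psi=0$ reads $k\omega\zeta=Mq+O(|\zeta|)$. For small $c_0$
it implies
\begin{equation}\label{zeta}
|\zeta|\le\frac{C|q|}{k}=C\kap\del^{-2}|q|.
\end{equation}

\textit{Step 3. The point $x$ is not on the boundary.}
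By \eqref{flow},
\begin{equation}\label{Dx}
D_x\Psi=q-D^2w\,\xi-\frac k2|\zeta|^2D\omega+O(|\zeta|).
\end{equation}
Suppose $x\in\bO$. Then $y\in\bO$ and $\xi\perp\nu(x)$. Let
$\gam:=D_pB(x,Dw)$, so that $\gam\cdot\nu=1$. The convexity of $B$ and Lemma
\ref{lem:test} (iii) give
\[
\gam\cdot q\le B(x,\bar p)-B(x,Dw)=B(x,\bar p)
\le B(y,\bar p)+C|\zeta|\le C|\zeta|.
\]
By \eqref{tang}, $\gam\cdot D^2w\,\xi=O(|\zeta|)$. Moreover
$k\,\gam\cdot D\omega=k\del^{-2}=1/\kap$. Therefore
\[
\gam\cdot D_x\Psi\le C|\zeta|-\frac{|\zeta|^2}{2\kap}\le C\kap.
\]
At a boundary maximum, $D_x\Psi-Df$ is a nonnegative multiple of $\nu$. Hence
$\cB^\ep[f]\le C\kap$, which contradicts \eqref{super} for large $C_*$. So
$x\in\Om$.
\smallskip

\textit{Step 4. The second order condition.}
We measure all errors by
\[
\cE:=\kap\,G(x,t)+\kap\del^{-6}|q|^2.
\]
For each column index $j$, let
\[
a:=\sig_j(x),\qquad b:=\rho N_j(x),\qquad e:=(1+\rho)\sig_j(z).
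\]
These vectors are bounded. Since $k\rho^2=\kap\del$, we have $k|b|^2\le\cE$.
Combining this with \eqref{zeta}, we get
\begin{equation}\label{err1}
k|b|^2+\frac{|q|^2}{k}+\frac{|\zeta|^2}{\kap}+k\del^{-4}|\zeta|^2\le C\cE.
\end{equation}
By Young's inequality and the relation $\del^2=k\kap$, it follows that
\begin{equation}\label{err2}
|\zeta|\,(1+|D^2w\,\sig|)+\del|b|\,|D^2w\,\sig|+|q||b|+|\rho||q|+\rho^2
\le C\cE.
\end{equation}

We differentiate $\Psi$ twice along the line
$s\mapsto(x+sa,\zeta+sb,z+se)$ at $s=0$, and denote these derivatives by dots.
The point $(x,\zeta,z)$ is an interior maximum, so
$D^2f\,a\cdot a\ge\ddot\Psi$.

By \eqref{split}, $Mb=\rho a-\del b$. Thus \eqref{flow} and \eqref{close} give
\[
\dot y-e=(1+\rho)\big(\sig_j(x)-\sig_j(z)\big)-\del b+O(|\zeta|)
=-\del b+O(|\zeta|+\kap).
\]
By Lemma \ref{lem:test} (ii) and \eqref{err1},
\[
D^2\Phi\,(\dot y,e)\cdot(\dot y,e)
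\le C\Big(k|b|^2+\frac{|\zeta|^2}{\kap}+\kap\Big)\le C\cE.
\]
So the second derivative of $-\Phi(\Xi(x,\zeta),z)$ is
\begin{equation}\label{t1}
\bar p\cdot\ddot y-D^2\Phi\,(\dot y,e)\cdot(\dot y,e)
\ge2\bar p\cdot(\pl_aM)b-C\cE.
\end{equation}
Regarding $\xi$ as a fixed vector, the second derivative of
$-Dw\cdot M\zeta$ is
\begin{equation}\label{t2}
\begin{split}
&-D^2(\pl_\xi w)a\cdot a-2D^2w\,a\cdot\big((\pl_aM)\zeta+Mb\big)
-Dw\cdot\big((\pl_a^2M)\zeta+2(\pl_aM)b\big)\\
&\qquad\ge-D^2(\pl_\xi w)a\cdot a-2\rho\,D^2w\,a\cdot a
-2Dw\cdot(\pl_aM)b-C\cE.
\end{split}
\end{equation}
Here we used $Mb=\rho a-\del b$ and \eqref{err2}. The terms containing
$(\pl_aM)b$ in \eqref{t1} and \eqref{t2} add up to
$2q\cdot(\pl_aM)b=O(\cE)$. Since $|D\omega|\le\del^{-2}$ and
$|D^2\omega|\le C\del^{-4}$, the second derivative of
$\frac k2\omega|\zeta|^2$ is $O(k\del^{-4}|\zeta|^2+k|b|^2)=O(\cE)$.

We add the contributions of $v$ and $-w$ and sum over $j$. This gives
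\begin{align*}
\tr(AD^2f)\ge{}&(1+\rho)^2\,\tr\big(A(z)D^2v(z)\big)
-(1+2\rho)\,\tr(AD^2w)\\
&-\tr\big(AD^2(\pl_\xi w)\big)-C\cE.
\end{align*}
By (E)$_0$ and \eqref{close},
$\tr(A(z)D^2v(z))=H(z,Dv(z))=H(x,\bar p)+O(\cE)$. By (C)$_\ep$,
$\tr(AD^2w)=\ep w_t+H(x,Dw)$. Also $|H(x,\bar p)|\le C$ and
$|H(x,\bar p)-H(x,Dw)|\le C|q|$. Using \eqref{err2} once more, we arrive at
\begin{equation}\label{second}
\tr(AD^2f)\ge H(x,\bar p)-H(x,Dw)-(1+2\rho)\,\ep w_t
-\tr\big(AD^2(\pl_\xi w)\big)-C\cE.
\end{equation}

\textit{Step 5. Conclusion.}
Since $t>0$ and $x\in\Om$, the first order conditions and \eqref{Dx} give
\[
f_t\le\Psi_t=-w_t-\pl_\xi w_t,\qquad Df=q-D(\pl_\xi w)+O(\cE).
\]
Together with \eqref{second}, they imply
\[
\cL^\ep[f]\le2\rho\,\ep w_t-\cD(x,Dw,\bar p)-\cL^\ep[\pl_\xi w]+C\cE.
\]
By \eqref{diff} with $\al=0$ and \eqref{err2}, we have
$|\cL^\ep[\pl_\xi w]|\le C|\zeta|(1+|D^2w\,\sig|)\le C\cE$. Hence, for a
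constant $C_1$ independent of $c_0$ and $C_*$,
\[
\cL^\ep[f]\le2\rho\,\ep w_t+C_1\kap\,G
+\Big(C_1\kap\del^{-6}|q|^2-\cD(x,Dw,\bar p)\Big).
\]
If $|q|\le\del^3$, the bracket is at most $C_1\kap$. If $|q|>\del^3$, then by
\eqref{strict} and the definition of $\kap$ it is at most
$(C_1c_0-1)\theta(\del^3)|q|^2$. This is nonpositive once $c_0\le1/C_1$. In
both cases,
\[
\cL^\ep[f]\le2\rho\,\ep w_t+2C_1\kap\,G\qquad\text{at }(x,t),
\]
which contradicts \eqref{super} when $C_*>2C_1$.
\end{proof}

\end{document}
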